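\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\ww}{\mathsf w}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Exact parameterization schemes and\\[1mm] algebraic independence of incompressible flows\par}

\vspace{6mm}\noindent\hspace*{8mm}\parbox{145mm}{\small
Differential-algebraic relations among solutions of the incompressible Navier--Stokes and Euler equations are studied in every dimension $d\geqslant2$, over an arbitrary differential field of coefficients. It is shown that a viscous flow is either generic, satisfying no further algebraic differential equation, or degenerate, each of its components satisfying an equation without time derivatives. Generic flows with pairwise distinct velocities, viscous or inviscid, are proved to satisfy no joint relation. This is used to solve the problem of exact local closure for ensemble averaging. The mean of any one nonconstant polynomial observable over $n$ generic flows determines the mean velocity and the Reynolds stress by rational formulas. It satisfies an equation of order $n(d-1)$ in time and none of lower order, so that no closed local model is exact for all ensembles. Both equations are also shown to be irreducible in the sense of Painlev\'e: a generic flow cannot be obtained by successively solving linear partial differential equations and nonlinear equations without time derivatives.}

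\section{Introduction}

Averaging the equations of fluid motion produces terms, such as the Reynolds stress or the eddy vorticity flux, that the averaged equations do not determine. A parameterization, or closure, expresses them through resolved quantities. Deriving evolution equations for these terms leads to the hierarchy of Keller and Friedmann~\cite{KF}, in which each level involves the next one. This classical observation concerns one particular choice of variables. It leaves room for exact closures that use other averaged quantities or derivatives of high order.

Building on the work of Oberlack~\cite{Ob}, Popovych and Bihlo~\cite{PB} regarded local closures as classes of differential equations and used group classification to describe those with prescribed symmetries. For the barotropic vorticity equation they obtained large families of invariant schemes, and they noted that the usual down-gradient schemes cannot retain the whole symmetry group. Symmetry is one test of whether a closure agrees with the original equations. Here we ask which closures actually do agree with them. Two ensembles of flows with the same mean are tied by a relation among their members. The question is therefore governed by the relations that can hold among several solutions, and our main result is the following.

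\begin{center}
\textit{Distinct generic flows obey no differential-algebraic relation beyond the equations of motion.}
\end{center}

\noindent
It follows that averaging over a finite generic ensemble loses no information about the velocities. Exact local closures exist for each size of the ensemble, but the order of the closed equation grows linearly with that size, and no closure serves all sizes. For a single flow, the velocity is a rational function of the derivatives of any nonconstant polynomial observable, such as the pressure or one velocity component. The main result also excludes algebraic superposition formulas and B\"acklund autotransformations between generic flows, as long as the independent variables are kept fixed.

The closest earlier results of this type concern ordinary differential equations. Irreducibility of the first Painlev\'e equation was proved by Nishioka and Umemura~\cite{Ni1,Um}, and independence of its distinct solutions by Nishioka~\cite{Ni2}. Later developments include~\cite{DF,FJM,NP}, and minimality in fields with two derivations is studied in~\cite{Ko}. For the Navier--Stokes equations, Gusyatnikova and Yumaguzhin~\cite{GY} determined the local higher symmetries and conservation laws. Ilyin, Kalantarov, Kostianko and Zelik~\cite{IKKZ} showed that, on the attractor of a planar no-slip flow, the pressure together with the vorticity at one boundary point determines the velocity. We know of no earlier independence or irreducibility theorem for the Navier--Stokes or Euler equations.

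Several tools are borrowed. Linearization by K\"ahler differentials goes back to Johnson~\cite{Jo}. Resonant triads were used as an obstruction to integrability by Zakharov and Schulman~\cite{ZS}, and poles of symbols play a similar role in the symbolic method surveyed in~\cite{MNW}. Those works expand about a trivial solution, where a rational relation need not be defined. We work instead at the given solution itself.

In Section~\ref{sec:idea} we state the theorems and set up a symbol calculus for first and second variations. The viscous case is treated in Sections~\ref{sec:one} and~\ref{sec:two}, and the inviscid case in Section~\ref{sec:euler}. The closure problem is solved in Section~\ref{sec:closure}, and irreducibility is proved in Section~\ref{sec:irr}. Section~\ref{sec:concl} discusses the scope of the results. A geometric lemma on triads is proved in Appendix~\ref{sec:app}.

\section{The general idea}\label{sec:idea}

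\subsection{Generic solutions and main results}

A \emph{differential field} is a field of characteristic zero with commuting derivations $\p_t,\p_1,\dots,\p_d$, where $d\geqslant2$. The meromorphic functions on a connected domain of space-time are an example. The derivations $\p_1,\dots,\p_d$ and their products $\p^\alpha$ are called \emph{spatial}. We write $k\gen z$ for the field generated over $k$ by a tuple $z$ and all its derivatives. For basic differential algebra see~\cite{Kol}.

Fix a differential field $k$, a constant $\nu\in k$ and a force $f\in k^d$. A \emph{solution} is a tuple $U=(u,p)$ in a differential field extension of~$k$ such that
\begin{equation}\label{NS}
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0.
\end{equation}
The value $\nu=0$ is allowed. By~\eqref{NS} and its consequence $\Delta p=\nabla\cdot f-\sum_{i,j}\p_iu^j\,\p_ju^i$, every derivative of $U$ is a polynomial over $k$ in the \emph{parametric derivatives} (cf.~\cite{Zh})
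\[
\p^\alpha u^i\quad(i<d),\qquad \p^\alpha u^d\quad(\alpha_d=0),\qquad \p^\alpha\p_t^jp\quad(\alpha_d\leqslant1,\ j\geqslant0).
\]

\begin{definition}
Solutions $U_1,\dots,U_n$ are \emph{independent} over $k$ if their parametric derivatives, taken together, are algebraically independent over~$k$. A single solution with this property is \emph{generic} over~$k$.
\end{definition}

Thus any polynomial relation over $k$ among the derivatives of independent solutions is a formal consequence of~\eqref{NS}.

\begin{definition}
The \emph{rank} $\rho(z/k)$ of a tuple $z$ is the differential transcendence degree of $k\gen z$ over $k$ with respect to the spatial derivations alone. The tuple is \emph{degenerate} over $k$ if its rank is zero.
\end{definition}

The rank counts the arbitrary functions of $d$ variables in the Cauchy data. A tuple is degenerate exactly when each of its components satisfies a nontrivial algebraic differential equation over $k$ without time derivatives.

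\begin{theorem}\label{T1}
A solution $U$ is generic over $k$ if and only if $\rho(U/k)=d-1$. If $\nu\ne0$ or $d=2$, every solution is either generic or degenerate over~$k$.
\end{theorem}

\begin{theorem}\label{T2}
Solutions $U_1,\dots,U_n$ that are generic over $k$ and have pairwise distinct velocities are independent over~$k$.
\end{theorem}

\begin{remark*}
The analogue of Theorem~\ref{T2} fails for the Burgers equation $u_t+uu_x=\nu u_{xx}$. There the Cole--Hopf substitution shows that $u-2\nu u_x/u$ is a solution whenever $u\neq0$ is.
\end{remark*}

\begin{theorem}\label{T3}
Let $U_1,\dots,U_n$ be independent over $k$, and let $W\in k\gen{U_1,\dots,U_n}$ depend on at least one parametric derivative of each~$U_l$.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] Every element of $k\gen{u_1,\dots,u_n}$ that is symmetric in the velocities $u_1,\dots,u_n$ belongs to $k\gen W$.
\item[\rm(ii)] The derivatives $\p^\alpha\p_t^jW$ with $j<n(d-1)$ are algebraically independent over $k$, while those with $j\leqslant n(d-1)$ are not.
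\end{enumerate}
\end{theorem}

\begin{theorem}\label{T4}
Let $k=k_0\subset k_1\subset\dots\subset k_m$, where $k_j=k_{j-1}\gen{z_j}$ and each element $z_j$ either is degenerate over $k_{j-1}$ or satisfies $P_jz_j\in k_{j-1}$ for a nonzero linear operator $P_j\in k_{j-1}[\p_t,\p_1,\dots,\p_d]$. Then a solution that is generic over $k$ remains generic over~$k_m$. In particular, it does not lie in~$k_m$.
\end{theorem}

\begin{remark*}
An element is degenerate whenever its derivatives of order at most $s$ have transcendence degree $o(s^d)$. Theorem~\ref{T4} therefore also allows algebraic functions and solutions of nonlinear systems whose general solution involves only arbitrary functions of fewer than $d$ variables.
\end{remark*}

The idea of the proof for $\nu\ne0$ is as follows. Two short waves with wave vectors $\xi$ and $\eta$ force a third one, whose amplitude has a pole at the resonance $\xi\cdot\eta=0$. The second variation of a differential relation has no such pole. Hence the residue must vanish, and this turns out to be impossible.

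\subsection{First variations}

Let $G\supset k$ be a differential field containing all quantities under consideration. The ring $\DD=G[\p_1,\dots,\p_d]$ of spatial differential operators is an Ore domain. Denote by $\KK$ its skew field of fractions. The order and the principal symbol extend to $\KK$ by
\[
\ord P^{-1}Q=\ord Q-\ord P,\qquad \sigma(P^{-1}Q)=\sigma(Q)/\sigma(P)\in G(\xi),\qquad \sigma(\p_i)=\xi_i.
\]
For nonzero $R,S\in\KK$ we have $\ord[R,S]<\ord R+\ord S$ and $\ord R_t\leqslant\ord R$, where $R_t=[\p_t,R]$. The order of a vector or matrix is the maximal order of its entries. For an object of order at most~$m$, we write $\sigma_m$ for its symbol if the order equals $m$, and put $\sigma_m=0$ otherwise. Scalar products are bilinear, and $|\xi|^2=\xi\cdot\xi$. Zeros and poles of symbols are taken over the algebraic closure of~$G$.

The derivations act on the space $\Omega_{G/k}$ of K\"ahler differentials. Elements of $G$ are algebraically independent over $k$ if and only if their differentials are linearly independent over~$G$. Put
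\[
N=\KK\otimes_\DD\Omega_{G/k},\qquad \p_t(R\otimes\omega)=R_t\otimes\omega+R\otimes\p_t\omega,
\]
and let $\delta\colon G\to N$ be the natural derivation. It commutes with $\p_t$ and the~$\p_i$. If elements $\delta g_l$ are linearly independent over $G$, then the $g_l$ are algebraically independent over~$k$. The $\delta g_l$ are linearly independent over $\KK$ exactly when all spatial derivatives of the $g_l$ are algebraically independent.

Hence $\rho(z/k)=\dim_\KK N_z$, where $N_z$ is the span of $\delta k\gen z$. Replacing $k$ by an intermediate differential field $k'$ replaces $N$ by $N/\KK\delta k'$. So ranks do not increase when $k$ is enlarged, they do not change when degenerate elements are adjoined to $k$, and
\begin{equation}\label{add}
\rho(y,z/k)=\rho(y/k)+\rho(z/k\gen y).
\end{equation}

For a solution $U$ put $X=\delta u\in N^d$ and $q=\delta p$. Applying $\delta$ to~\eqref{NS} gives
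\begin{equation}\label{lin}
X_t-\nu\Delta X+(u\cdot\nabla)X+AX+\nabla q=0,\qquad\nabla\cdot X=0,
\end{equation}
where $A=(\p_ju^i)$ is the velocity gradient. Moreover,
\begin{equation}\label{poisson}
\Delta q=-2\sum_{i,j}\p_iu^j\,\p_jX^i .
\end{equation}
Therefore $N_U$ is spanned by $X^1,\dots,X^d$, and $\rho(U/k)\leqslant d-1$. Equality clearly holds for generic~$U$.

As long as the generators $X^i$ satisfy a relation over $\KK$, eliminate one whose coefficient has maximal order. This leaves a basis $\{X^i\}_{i\in I}$ of $N_U$ with
\begin{equation}\label{basis}
X^j=\sum_{i\in I}R^j_iX^i,\qquad\ord R^j_i\leqslant0,\qquad j\notin I.
\end{equation}
The equations $a^j=\sum_i\sigma_0(R^j_i)a^i$ define a subspace $V_\xi\subset\xi^\perp$ of dimension $\rho(U/k)$. It depends rationally on $\xi$ and is unchanged when $\xi$ is rescaled. We set
\[
\ord\sum_{i\in I}R_iX^i=\max_i\ord R_i,\qquad \sigma_m\Bigl(\sum_{i\in I}R_iX^i\Bigr)=\sum_{i\in I}\sigma_m(R_i)\,a^i .
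\]
Thus symbols of elements of $N_U$ are linear forms in $a\in V_\xi$, and $\sigma_0(X)=a$. If the rank is $d-1$, then $V_\xi=\xi^\perp$ and we take $I=\{1,\dots,d-1\}$.

By~\eqref{poisson}, $\ord q\leqslant-1$. It then follows from~\eqref{lin} and the commutator estimates that $\p_t-\nu\Delta$ raises the order on $N_U$ by at most one. For $\nu=0$, the material derivative $\TT=\p_t+u\cdot\nabla$ does not raise the order.

A linear combination over $G$ of the images under $\delta$ of the parametric derivatives has the form $\ww\cdot X+\ww_0q$. Here $\ww\in\DD^d$, the entry $\ww_d$ is free of $\p_d$, and $\ww_0\in\DD[\p_t]$ has degree at most one in~$\p_d$. We call such a row $(\ww,\ww_0)$ \emph{reduced}. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If a polynomial vector $w(\xi)$ annihilates $\xi^\perp$ and $w_d$ is free of $\xi_d$, then $w=0$.
\end{itemize}
Indeed, $w=c\,\xi$ for a polynomial $c$, and $w_d=c\,\xi_d$ forces $c=0$.

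\subsection{Second variations}\label{sec:second}

In this subsection $\nu\ne0$ and $N=N_U\ne0$. The derivations act on $T=N\otimes_GN$ by the Leibniz rule. Filter $T$ by total order, and write symbols of the first factor in the variables $(\xi,a)$ and those of the second in $(\eta,b)$. Since $G$ is a field, the associated graded space of $T$ is the tensor product of those of its factors. Thus a nonzero element of $T$ has a finite order and a nonzero symbol. This symbol is a bilinear form on $V_\xi\times V_\eta$ whose coefficients have denominators of the form $c_1(\xi)c_2(\eta)$.

The operator $\p_i$ raises the order by one and multiplies the symbol by $\kappa_i$, and $\p_t$ raises the order by two and multiplies the symbol by $\tau$, where
\[
\kappa=\xi+\eta,\qquad\tau=\nu(|\xi|^2+|\eta|^2),\qquad \tau-\nu|\kappa|^2=-2\nu\,\xi\cdot\eta .
\]
Give $\p_i$ weight one and $\p_t$ weight two. The functions $\kappa_1,\dots,\kappa_d,\tau$ are algebraically independent. Hence any nonzero $P\in\DD[\p_t]$ raises the order on $T$ by exactly its weight $\wt P$ and multiplies symbols by its weighted principal symbol $\sigma(P)(\kappa,\tau)$.

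In particular, $T$ embeds in $\hat T=\KK\otimes_\DD T$. Order and symbol extend to $\hat T$ by $\ord P^{-1}Z=\ord Z-\ord P$ and $\sigma(P^{-1}Z)=\sigma(Z)/\sigma(P)(\kappa)$. The above rules for $\p_i$ and $\p_t$ persist, because $[\p_t,P^{-1}]$ has order at most $-\ord P$.

The resonance quadric
\[
\Gamma=\{(\xi,\eta)\mid\xi\cdot\eta=0\}
\]
is irreducible, since $d\geqslant2$. No nonzero polynomial in $\xi$ alone, in $\eta$ alone or in $\kappa$ alone vanishes on it. Consequently, \emph{no symbol of an element of $\hat T$ has a pole along~$\Gamma$.}

For $P=\sum P_\gamma\p^\gamma\in\DD[\p_t]$, with $\gamma$ a space-time multiindex, define $P'\colon N\to T$ by $P'Y=\sum\delta P_\gamma\otimes\p^\gamma Y$. Then
\begin{equation}\label{leib}
(PQ)'Y=P'(QY)+P(Q'Y).
\end{equation}
It suffices to verify this when $P$ is an element of $G$ or one of the derivations, and both cases are immediate. For $Y,Z\in N^d$ put
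\[
\BB(Y,Z)^i=\sum_j\bigl(Y^j\otimes\p_jZ^i+\p_jY^i\otimes Z^j\bigr).
\]
Let $\Pi=1-\nabla\Delta^{-1}\nabla\cdot{}$ be the Leray projector, regarded as a matrix over $\KK$. Its symbol $\Pi_\kappa$ is the orthogonal projection onto $\kappa^\perp$, and
\[
\sigma_1\bigl(\Pi\BB(X,X)\bigr)=B(a,b):=\Pi_\kappa\bigl((a\cdot\eta)b+(b\cdot\xi)a\bigr).
\]

\begin{lemma}\label{L1}
At the generic point of\/ $\Gamma$ the following statements hold.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] The vectors $B(a,b)$ with $a\in\xi^\perp$ and $b\in\eta^\perp$ span $\kappa^\perp$.
\item[\rm(ii)] If $V_\xi\ne0$ and $B(V_\xi,V_\eta)\subset V_\kappa$, then $V_\xi=\xi^\perp$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{sec:app}.

\section{Relations and exact parameterizations for incompressible flows}

\subsection{Differential constraints on a viscous flow}\label{sec:one}

\begin{proposition}\label{P1}
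If $\nu\ne0$ and $\rho(U/k)>0$, then $U$ is generic over~$k$.
\end{proposition}

\begin{proof}
Take $G=k\gen U$, so that $N=N_U\ne0$. Consider any relation
\begin{equation}\label{rel}
\ww\cdot X+\ww_0q=0,\qquad\ww\in\DD^d,\quad\ww_0\in\DD[\p_t],\quad(\ww,\ww_0)\ne0.
\end{equation}
Define the weight of such a row by $m=\max(\wt\ww,\wt\ww_0+1)$, and let $(w(\kappa),w_0(\kappa,\tau))\ne0$ be the symbol of its part of weight~$m$. Denote by $L_1,\dots,L_d$ the rows of the first equation in~\eqref{lin} and by $L_0$ the row of the second. Their weights are two and one, respectively.

Any $d+2$ rows of length $d+1$ over the Ore domain $\DD[\p_t]$ are left linearly dependent. Hence
\begin{equation}\label{ore}
P\,(\ww,\ww_0)=\sum_{i=1}^dS_iL_i+S_0L_0
\end{equation}
for some operators $P$, $S_i$, $S_0$ that do not all vanish. Then $S_1,\dots,S_d,S_0$ do not all vanish. Let $e$ be the largest weight of a summand on the right, and let $s=(s_1,\dots,s_d)$ and $s_0$ be the symbols of the $S_i$ and $S_0$ in weights $e-2$ and $e-1$. The part of weight $e$ of the right hand side has the symbol
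\[
\bigl((\tau-\nu|\kappa|^2)s+s_0\kappa,\ s\cdot\kappa\bigr),
\]
which is nonzero because $(s,s_0)\ne0$. Thus $P\ne0$, $e=\wt P+m$, and this symbol equals $\sigma(P)(w,w_0)$. Solving for $s$, we get
\begin{equation}\label{solve}
\frac s{\sigma(P)}=\frac{\Pi_\kappa w}{\tau-\nu|\kappa|^2}+\frac{w_0\,\kappa}{|\kappa|^2}.
\end{equation}

Now apply the prime operation to~\eqref{ore} and evaluate at $(X,q)$. By \eqref{leib}, \eqref{lin} and~\eqref{rel},
\[
PZ=\sum_{i=1}^dS_i\,\BB(X,X)^i,\qquad Z:=\ww'\cdot X+\ww_0'q\in T.
\]
The right hand side has order at most $e-1$. Hence $\ord Z\leqslant m-1$, and~\eqref{solve} gives
\begin{equation}\label{pole}
\sigma_{m-1}(Z)=-\frac{w(\kappa)\cdot B(a,b)}{2\nu\,\xi\cdot\eta}+\frac{2w_0(\kappa,\tau)\,(a\cdot\eta)(b\cdot\xi)}{|\kappa|^2},\qquad a\in V_\xi,\ b\in V_\eta .
\end{equation}
The left hand side has no pole along $\Gamma$. Therefore
\begin{equation}\label{res}
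w(\kappa)\cdot B(V_\xi,V_\eta)=0\quad\text{on }\Gamma.
\end{equation}

We first apply this to the relations~\eqref{basis}, each multiplied on the left by a common denominator. Their symbols $w(\kappa)$ cut out $V_\kappa$. So $B(V_\xi,V_\eta)\subset V_\kappa$, and $V_\xi=\xi^\perp$ by Lemma~\ref{L1}(ii).

Next suppose that the row in~\eqref{rel} is reduced. By~\eqref{res}, Lemma~\ref{L1}(i) and~$(*)$, we have $w=0$, and hence $w_0\ne0$. Substitute $a=(\xi_2,-\xi_1,0,\dots,0)$ and $b=(\eta_2,-\eta_1,0,\dots,0)$ into~\eqref{pole}. Since $Z\in T$, the function
\[
w_0(\kappa,\tau)\,(\xi_2\kappa_1-\xi_1\kappa_2)^2/|\kappa|^2
\]
can be written with a denominator $c_1(\xi)c_2(\kappa-\xi)$. In the coordinates $(\kappa,\xi)$, the polynomial $|\kappa|^2$ is coprime both to this denominator and to $\xi_2\kappa_1-\xi_1\kappa_2$. For fixed $\kappa$, the function $\tau$ takes all values as $\xi$ varies. Hence $w_0(\kappa,\tau)=0$ for all $\tau$ whenever $|\kappa|^2=0$. As $|\kappa|^2$ is square-free, it divides $w_0$. This is impossible, because $w_0$ has degree at most one in~$\kappa_d$.

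Thus there is no reduced relation, and the parametric derivatives are algebraically independent.
\end{proof}

This proves Theorem~\ref{T1} for $\nu\ne0$.

\subsection{Pairs of viscous flows}\label{sec:two}

\begin{proposition}\label{P2}
Let $\nu\ne0$. If $U$ and $\tilde U$ are generic but not independent over $k$, then $\tilde u=u$.
\end{proposition}

\begin{proof}
The solution $\tilde U$ is not generic over $k\gen U$, so it is degenerate over this field by Proposition~\ref{P1}. For $G=k\gen{U,\tilde U}$ we thus have $N=N_U$, with basis $X^1,\dots,X^{d-1}$. Hence $\tilde X=\delta\tilde u$ equals $RX$ for a matrix $R$ over~$\KK$. Moreover, $\tilde X\ne0$, since $\tilde U$ is generic over~$k$.

We first derive an identity for the second variation of $\tilde u$. By~\eqref{leib}, the map
\[
P\mapsto\begin{pmatrix}P&0\\P'&P\end{pmatrix}
\]
is a homomorphism from $\DD$ to the ring of additive endomorphisms of $N\oplus\hat T$. It takes nonzero operators to invertible maps, so it extends to~$\KK$. This defines $S'\colon N\to\hat T$ for all $S\in\KK$, and~\eqref{leib} remains valid. Define $H\colon N\to\hat T$ by $H(\sum_{i<d}S_iX^i)=\sum_{i<d}S_i'X^i$. Then
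\[
H(SY)=S'Y+S\,HY\quad\text{for }S\in\KK,\ Y\in N,\qquad HX=0.
\]
For $P\in\DD$ we have $\p_t(P'Y)=(P_t)'Y+P'Y_t$. It follows that $C=H\p_t-\p_tH$ is $\DD$-linear, and therefore $\KK$-linear.

Equation~\eqref{lin} gives $X_t=\ell X$, where $\ell=\nu\Delta-\Pi\circ(u\cdot\nabla+A)$. Likewise, $\tilde X_t=\tilde\ell\tilde X$. Hence
\[
CX=-\Pi\BB(X,X),\qquad C\tilde X=-\Pi\BB(\tilde X,\tilde X)-(\p_t-\tilde\ell)H\tilde X .
\]
Since $C\tilde X=R\,CX$, we obtain, for any $R$ with $\tilde X=RX$,
\begin{equation}\label{hom}
(\p_t-\tilde\ell)H\tilde X=R\,\Pi\BB(X,X)-\Pi\BB(\tilde X,\tilde X).
\end{equation}
The left hand side is either zero or has the principal symbol $-2\nu(\xi\cdot\eta)\,\sigma(H\tilde X)$, which vanishes on~$\Gamma$. Thus, if the right hand side has order at most $j$, then its symbol $\sigma_j$ vanishes on~$\Gamma$.

Suppose that $\tilde X$ has order $m<0$, and choose $R$ of order~$m$. Taking $j=m+1>2m+1$, we find that $\sigma(R)(\kappa)B(a,b)=0$ on~$\Gamma$. By Lemma~\ref{L1}(i) the symbol of $\tilde X$ is then zero, which is absurd. So $\ord\tilde X\geqslant0$.

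Now suppose that $Y=\tilde X-X$ is nonzero. Let $m$ be its order and $r(\xi)a$ its symbol. Then $r(\xi)$ is a nonzero endomorphism of $\xi^\perp$, homogeneous of degree~$m$. Choose $R=1+R_1$ with $\ord R_1=m$. The right hand side of~\eqref{hom} becomes
\[
R_1\Pi\BB(X,X)-\Pi\bigl(\BB(Y,X)+\BB(X,Y)+\BB(Y,Y)\bigr).
\]
Write $ra=r(\xi)a$ and $rb=r(\eta)b$. The leading terms give the following identities on $\Gamma$:
\begin{align*}
&m>0\colon\quad B(ra,rb)=0,\\
&m=0\colon\quad r(\kappa)B(a,b)=B(ra,b)+B(a,rb)+B(ra,rb),\\
&m<0\colon\quad r(\kappa)B(a,b)=B(ra,b)+B(a,rb).
\end{align*}
The quadric $\Gamma$ is invariant under $\eta\mapsto\lambda\eta$. Make this substitution, divide by $\lambda^m$ and let $\lambda\to0$. Since $B(a,b)\to(b\cdot\xi)a$ and $r(\kappa)\to r(\xi)$, the three identities yield, respectively,
\[
(\xi\cdot rb)\,ra=0,\qquad(\xi\cdot rb)(a+ra)=0,\qquad(\xi\cdot rb)\,a=0 .
\]
Choose $b$, rational in $\eta$, with $rb\ne0$. The scalar product is nondegenerate on $\eta^\perp$, and $\xi$ is a generic vector of this space, so $\xi\cdot rb\ne0$. The first and third cases are therefore impossible. The second gives $r=-1$, that is, $\ord\tilde X<0$, which has been excluded.

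Hence $\tilde X=X$ and $(\ell-\tilde\ell)X=0$. The symbol of order one in this equation is $((\tilde u-u)\cdot\xi)\,a$, and so $\tilde u=u$.
\end{proof}

\subsection{Inviscid flows}\label{sec:euler}

For $\nu=0$ all triads are resonant. We use instead the pole of the pressure along the cone $|\xi|^2=0$, whose order grows under the material derivative.

\begin{proposition}\label{P3}
Let $\nu=0$ and $\rho(U/k)=d-1$. For any differential field $G\supset k\gen U$, the images under $\delta$ of the parametric derivatives of $U$ are linearly independent over~$G$.
\end{proposition}

\begin{proof}
If $\ww\ne0$ is reduced, then $(*)$ shows that $\ww\cdot X$ has the same order as $\ww$, and its symbol is polynomial in $(\xi,a)$. In particular, the parametric derivatives of $u$ are algebraically independent. Every element of $\DD^d\cdot X$ can be reduced using $\nabla\cdot X=0$, so all these elements have polynomial symbols.

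The operator $\TT$ does not raise the order, and so it induces a derivation on symbols, denoted by a dot. This derivation preserves polynomials in~$\xi$. Put $g=|\xi|^2$ and $\pi_j=\sigma_{-1}(\TT^jq)$. From $[\TT,\p_i]=-\sum_j\p_iu^j\,\p_j$, \eqref{lin} and~\eqref{poisson} we obtain the short-wave equations known from stability theory~\cite{FV,LH},
\[
\dot\xi=-A^{\rm T}\xi,\qquad\dot a=-Aa-\pi_0\xi,\qquad g\pi_0=-2\,\xi\cdot Aa,\qquad\dot g=-2\,\xi\cdot A\xi .
\]
Let $M_j$, $j\geqslant-1$, be the $G[\xi]$-module generated by $a^1,\dots,a^d,\pi_0,\dots,\pi_j$. The dot maps $M_j$ into $M_{j+1}$. Differentiating the third equation gives $g\pi_1+2\dot g\pi_0\in M_{-1}$, and by induction
\begin{equation}\label{rec}
g\pi_j+(j+1)\dot g\,\pi_{j-1}\in M_{j-2},\qquad j\geqslant1.
\end{equation}

Now evaluate all symbols at $a=(\xi_2,-\xi_1,0,\dots,0)$. Each irreducible component of the cone $g=0$ contains one of the points $\xi=(1,\pm\mathrm i,0,\dots,0)$. At these points $a=\pm\mathrm i\xi$ and
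\[
\xi\cdot A\xi=\p_1u^1-\p_2u^2\pm\mathrm i(\p_1u^2+\p_2u^1)\ne0.
\]
Thus neither $\dot g$ nor $\xi\cdot Aa$ vanishes identically on a component. By~\eqref{rec}, $\pi_j$ has a pole of order exactly $j+1$ along each component.

Suppose that $\ww\cdot X+\ww_0q=0$ for a nonzero reduced row. Then $\ww_0\ne0$. Let $n$ be its degree in~$\p_t$, and rewrite $\ww_0$ in powers of $\TT$. By~\eqref{lin} and~\eqref{poisson},
\[
\Delta\TT^jq\in\DD^d\cdot X+\sum_{i<j}\DD\,\TT^iq .
\]
We may therefore divide the coefficients of $\TT^{n-1}q,\dots,q$ successively by $\Delta$ on the right and retain the remainders. The leading coefficient is unchanged, and we arrive at
\[
\sum_{j=0}^nP_j\TT^jq\in\DD^d\cdot X,\qquad P_n\ne0,
\]
where each $P_j\in\DD$ has degree at most one in~$\p_d$. For $m=\max_j\ord P_j$, the sum $\sum_j\sigma_m(P_j)\pi_j$ is then a polynomial. Let $j$ be the largest index with $\sigma_m(P_j)\ne0$. This coefficient is not divisible by $g$, so it does not vanish identically on some component of the cone. Along that component the sum has a pole of order $j+1$, which is a contradiction.
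\end{proof}

This completes the proof of Theorem~\ref{T1}, since for $d=2$ the rank is either zero or $d-1$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Consider first two solutions $U$ and $\tilde U$. For $\nu\ne0$ the assertion is Proposition~\ref{P2}. For $\nu=0$, Proposition~\ref{P3} shows that it suffices to prove $N_U\cap N_{\tilde U}=0$.

Suppose that this intersection contains $Y\ne0$. It then contains all $\TT^jY$, and their orders in $N_U$ are bounded above. The identity map of the intersection extends to a $\KK$-linear map $N_U\to N_{\tilde U}$, which raises orders by at most a constant. So their orders in $N_{\tilde U}$ are bounded above as well. But $\TT=\tilde\TT+(u-\tilde u)\cdot\nabla$ with $u\ne\tilde u$, and hence $\TT$ raises the order in $N_{\tilde U}$ by exactly one. This is a contradiction.

For $n>2$ we use induction. By the induction hypothesis, $U_{n-1}$ and $U_n$ are both generic over $k\gen{U_1,\dots,U_{n-2}}$. The case of two solutions, applied over this field, completes the proof.
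\end{proof}

\subsection{Parameterization via a single observable}\label{sec:closure}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Put $F=k\gen{U_1,\dots,U_n}$ and $K=k\gen W$. Suppose that a symmetric element $\phi\in k\gen{u_1,\dots,u_n}$ does not lie in~$K$. In characteristic zero the ring $F\otimes_KF$ is reduced, and its minimal prime ideals are differential ideals. One of them does not contain $\phi\otimes1-1\otimes\phi$. The fraction field of the quotient contains two copies of $F$, generated by solutions $U_l$ and $\tilde U_l$, with $\tilde W=W$ and $\tilde\phi\ne\phi$.

By the symmetry of $\phi$, the sets $\{u_l\}$ and $\{\tilde u_l\}$ are different. Each has $n$ elements, so we may assume that $u_1$ differs from all~$\tilde u_l$. From $U_2,\dots,U_n,\tilde U_1,\dots,\tilde U_n$ select one solution for each velocity that occurs. By Theorem~\ref{T2}, $U_1$ is generic over the field generated by the selected solutions. Each remaining solution differs from a selected one by a pressure term with zero gradient, and such a term is degenerate. By Theorem~\ref{T1}, $U_1$ is therefore generic over
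\[
k'=k\gen{U_2,\dots,U_n,\tilde U_1,\dots,\tilde U_n}.
\]
Now $W$ is a nonconstant rational function of the parametric derivatives of $U_1$ with coefficients in $k'$. Hence $W\notin k'$, contrary to $W=\tilde W$.

(ii) By (i), the polynomial $\prod_l(z-u^i_l)$ in $z$ has coefficients in $K$. So all velocities are algebraic over $K$, and $N_W=\bigoplus_lN_{U_l}$ has dimension $n(d-1)$. This space is spanned by the elements $\p_t^j\delta W$. If one of them lies in the span of its predecessors, so do all later ones. Hence the first $n(d-1)$ of them form a basis, which is the assertion.
\end{proof}

We now pass to smooth flows. Let $k=\mathbb R$, $f=0$ and $\nu\geqslant0$. An \emph{observable} is a real polynomial $W[U]$ in $u$, $p$ and their derivatives. It is \emph{nonconstant} if its expression in the parametric derivatives is nonconstant. For an ensemble of $n$ solutions put $\bar W=\frac1n\sum_lW[U_l]$. Let $\mathcal H$ be the Fr\'echet space of smooth divergence-free vector fields on the torus $\mathbb R^d/\mathbb Z^d$. Each of them is the initial value of a smooth solution on a short time interval, with pressure of zero mean.

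\begin{corollary}\label{C1}
Let $W$ be a nonconstant observable, and let $n\geqslant1$.
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] For every observable $\Phi$ depending only on the velocity and its derivatives, there are differential polynomials $P$ and $Q$ in one unknown such that
\[
Q[\bar W]\,\bar\Phi=P[\bar W]
\]
for all ensembles of $n$ smooth solutions on any domain. Moreover, $Q[\bar W]\ne0$ at $(t,x)=(0,0)$ for an open dense set of initial data in $\mathcal H^n$.
\item[\rm(ii)] If $s<n(d-1)$, the $s$-jets of $\bar W$ at $(0,0)$ arising from data in $\mathcal H^n$ form a set with nonempty interior in the space of all $s$-jets of functions of $(t,x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The continuous polynomial functions on $\mathcal H$ form an integral domain. Differentiation along the vector fields $v\mapsto\p_iv$ and $v\mapsto\nu\Delta v-(v\cdot\nabla)v-\nabla p[v]$, where $p[v]$ is the pressure, gives commuting derivations of this domain. The functions $v\mapsto v(0)$ and $v\mapsto p[v](0)$ form a solution $U$ in its fraction field. The derivatives of $U$, evaluated at $v$, are the derivatives at $(0,0)$ of the flow starting from~$v$.

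Every finite jet of a divergence-free field at a point is the jet of an element of $\mathcal H$, as is seen by cutting off a skew-symmetric potential. Hence $U$ has rank $d-1$, and it is generic by Theorem~\ref{T1}. The $n$ corresponding solutions defined on $\mathcal H^n$ are independent by Theorem~\ref{T2}.

Theorem~\ref{T3}(i) now gives $P$ and $Q$ with $Q[\bar W]\ne0$. By independence, the identity in (i) is a formal consequence of~\eqref{NS}, so it holds for all smooth solutions. A nonzero continuous polynomial function on $\mathcal H^n$ is nonzero on an open dense set. This proves~(i).

By Theorem~\ref{T3}(ii), the components of the $s$-jet of $\bar W$ are algebraically independent functions on $\mathcal H^n$. The ideals of relations among their restrictions to finite-dimensional subspaces are prime, decrease as the subspace grows, and have zero intersection. Chains of prime ideals in a polynomial ring have bounded length, so one of these ideals is zero. On the corresponding subspace the jet map is a submersion at some point, by the Jacobian criterion. This proves~(ii).
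\end{proof}

Call a system of partial differential equations for finitely many fields \emph{closed} if the $s$-jets at $(0,0)$ of its smooth solutions are covered by countably many smooth images of manifolds of dimension $O(s^d)$. This holds for every evolution system with smooth right hand sides of finite spatial order, because its $s$-jets are functions of spatial jets of order $O(s)$. It also holds for the Reynolds equations when the stress is a smooth function of finitely many spatial derivatives of the mean velocity and of further fields governed by such evolution equations. Indeed, the mean pressure contributes only $O(s^d)$ further parameters. The equations need not be algebraic.

\begin{corollary}\label{C2}
Let $W$ be a nonconstant observable. There is no closed system such that, for every finite ensemble of periodic flows, $\bar W$ is near $(0,0)$ the first component of a smooth solution of this system.
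\end{corollary}

\begin{proof}
The space of $s$-jets of functions of $(t,x)$ has dimension $\binom{s+d+1}{d+1}$. For large $s$, the jets of first components of solutions therefore form a set of measure zero. This contradicts Corollary~\ref{C1}(ii) for $n>s$.
\end{proof}

\begin{remark*}
For $d=2$ and $\nu=0$ we are in the setting of~\cite{PB}. Take for $W$ the vorticity~$\zeta$. For generic ensembles of $n$ flows, the mean wind $\bar u$ and the eddy vorticity flux $\overline{u\zeta}-\bar u\bar\zeta$ are rational functions of the derivatives of $\bar\zeta$. The least order in time of an algebraic differential equation for $\bar\zeta$ is exactly~$n$. Translations, rotations, generalized Galilean boosts and both scalings act affinely on $(u,p)$ and so commute with averaging. Hence the class of these mean flows, with their exact fluxes, admits all of these symmetries.
\end{remark*}

\begin{remark*}
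Spatial translates of the periodic solution $U$ used above, by distinct points $h_1,\dots,h_n$ of the torus, are generic and have distinct velocities. Theorem~\ref{T3} thus also applies to multipoint observables and to discrete filters such as $\sum_lc_lu^1(t,x+h_l)$ with all $c_l\ne0$.
\end{remark*}

\subsection{Irreducibility}\label{sec:irr}

The following argument is modeled on stabilization arguments from the theory of stable groups~\cite{Po}. Its point is that solutions of a linear equation can be added, whereas Theorem~\ref{T2} allows no superposition of flows.

\begin{proof}[Proof of Theorem~\ref{T4}]
It suffices to treat one step $k\subset k\gen z$. If $z$ is degenerate, ranks do not change and Theorem~\ref{T1} applies. Let $Pz\in k$ with $P\ne0$, and suppose that $U$ is generic over $k$ but not over $k\gen z$. Any $y$ with $Py\in k$ satisfies $P\delta y=0$, so its rank is at most the degree of $P$ in~$\p_t$.

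Consider all differential fields $k'\supset k$, inside extensions of $k\gen{U,z}$, over which $U$ is generic. Choose one for which $e=\rho(z/k')$ is minimal, and replace $k$ by its algebraic closure. Then $U$ is still generic over $k$ and not over $k\gen z$, whence $e>0$. Moreover, $z$ now has rank $e$ over every extension of $k$ over which $U$ is generic.

Let $(U_l,z_l)$, $l=1,\dots,n$, be the copies of $(U,z)$ in the fraction field of the $n$th tensor power of $k\gen{U,z}$ over~$k$. Their velocities are distinct. Put $y_n=z_1+\dots+z_n$ and $r_n=\rho(y_n/k)$. For each $l$,
\[
r_n\geqslant\rho(y_n/k\gen{U_l})\geqslant\rho(y_n/k\gen{U_l,z_l})=r_{n-1}.
\]
The sequence $r_n$ starts with $r_1=e$, and it is bounded because $Py_n\in k$. Fix $n\geqslant2$ with $r_n=r_{n-1}$. Then $\rho(y_n/k\gen{U_l})=\rho(y_n/k)$. By~\eqref{add} and Theorem~\ref{T1}, every $U_l$ is generic over $k\gen{y_n}$.

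Put $K_j=k\gen{y_n,z_1,\dots,z_{j-1}}$. We claim that each of $U_j,\dots,U_n$ is generic over $K_j$. This has just been shown for $j=1$. Assume it for some $j$, and let $l>j$. By Theorem~\ref{T2}, $U_j$ is generic over $K_j\gen{U_l}$. Hence
\[
\rho(z_j/K_j\gen{U_l})=e=\rho(z_j/K_j).
\]
By~\eqref{add}, $\rho(U_l/K_{j+1})=\rho(U_l/K_j)=d-1$, and the claim follows.

Thus $\rho(z_j/K_j)=e$ for all $j$, and~\eqref{add} gives $\rho(z_1,\dots,z_n/k)=r_n+ne>ne$. This is impossible, since each $z_l$ has rank~$e$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that generic incompressible flows with distinct velocities are independent, and that any additional algebraic differential constraint makes a viscous flow degenerate. For ensemble averaging this decides the question of exact local parameterization. An exact scheme exists for each size of the ensemble, but it needs as many arbitrary functions of $d$ variables in its initial data as the whole ensemble does. Every closed local scheme fails on some finite ensemble. Local schemes intended for general use, including the invariant schemes of~\cite{Ob,PB}, are therefore necessarily approximations.

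The scope of these results is limited in several ways. Theorems~\ref{T1}--\ref{T4} concern algebraic relations among derivatives taken at the same point, although Corollary~\ref{C2} covers smooth closures. The formulas of Corollary~\ref{C1} are not given explicitly, and their sensitivity to errors is not estimated. Corollary~\ref{C2} does not exclude nonlocal closures, or closures valid only for special statistical states. Finally, for the Euler equations with $d\geqslant3$ we have not proved that a nongeneric solution is degenerate. Theorems~\ref{T2}--\ref{T4} do not depend on this, but it remains to decide whether inviscid flows of rank strictly between $0$ and $d-1$ exist.

\appendix

\section{Proof of Lemma~\ref{L1}}\label{sec:app}

(i) On $\Gamma$ we may take $b=\xi$. If $a$ is orthogonal to $\xi$ and $\eta$, then $B(a,\xi)=|\xi|^2a$. The vector $B(\eta,\xi)=\Pi_\kappa(|\eta|^2\xi+|\xi|^2\eta)$ lies in the plane of $\xi$ and $\eta$. It is nonzero at the generic point, where $|\xi|^2\ne|\eta|^2$. Together these vectors span~$\kappa^\perp$.

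(ii) There is nothing to prove for $d=2$, so let $d\geqslant3$ and put $\rho=\dim V_\xi$. We work over the algebraic closure of~$G$. The family $V_\xi$ is regular on a dense open cone~$O$. By continuity, the assumed inclusion holds at every point of $\Gamma$ with $\xi,\eta,\kappa\in O$ and $|\kappa|^2\ne0$.

The variety of orthonormal pairs $(e_1,e_2)$ is irreducible, being a homogeneous space of $\mathrm{SO}(d)$. Call a pair \emph{good} if $e_1\in O$ and $V_{e_1}\not\subset e_2^\perp$. This condition is open, and it is satisfied by some pairs because $e_1^\perp$ is spanned by unit vectors. Hence, for a generic pair, all four pairs
\[
(e_1,e_2),\qquad(e_2,e_1),\qquad\tfrac1{\sqrt2}(e_1\pm e_2,\ e_1\mp e_2)
\]
are good. Let $E$ be the orthogonal complement of $e_1$ and $e_2$. Then $V_{e_1}\cap E$ and $V_{e_1\pm e_2}\cap E$ have dimension $\rho-1$, and there are vectors
\[
a=e_2+a'\in V_{e_1},\qquad b=e_1+b'\in V_{e_2},\qquad a',b'\in E.
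\]

Take $\xi=e_1$ and $\eta=\pm e_2$. For $c\in V_{e_1}\cap E$ we have $B(c,b)=c$. Comparing dimensions gives $V_{e_1\pm e_2}\cap E=V_{e_1}\cap E$. Furthermore,
\[
B(a,b)=\Pi_\kappa(\pm\kappa+a'\pm b')=a'\pm b'.
\]
So both $a'+b'$ and $a'-b'$ lie in $V_{e_1}$, and therefore $e_2=a-a'\in V_{e_1}$. By continuity this holds for every orthonormal pair with $e_1\in O$. Thus $V_{e_1}=e_1^\perp$ and $\rho=d-1$.\hfill$\square$

\end{document}
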